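\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\bC{\overline{\mathbf{C}}}
\def\Ima{\operatorname{Im}}
\def\Br{\mathrm{Br}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\step}[1]{\par\medskip{\em #1}}

\begin{document}
\title{Quasi-exactly solvable potentials of any degree:
topology of the real spectral locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
For polynomial potentials of every even degree, we find the components of
the real quasi-exactly solvable spectral locus, express them through complex
spectral loci of about half the degree, and compute their homology.
\end{abstract}

We study equations with a polynomial potential $P$ which have an elementary
solution:
\begin{equation}\label{ode}
y''=Py,\qquad y=pe^h,\qquad
h'(z)=\varepsilon z^d+b_{d-2}z^{d-2}+\ldots+b_0 .
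\end{equation}
Here $d\ge1$, $\varepsilon=\pm1$, $h(0)=0$, $\deg P=2d$, and $p$ is a monic
polynomial of degree $n$. The ratio $y''/y$ is a polynomial exactly when $p$
divides $p''+2h'p'$, that is, when the zeros $z_k$ of $p$ are simple and
\begin{equation}\label{bethe}
h'(z_k)+\sum_{l\neq k}\frac{1}{z_k-z_l}=0,\qquad 1\le k\le n.
\end{equation}
Such pairs $(h,p)$ form the {\em quasi-exactly solvable spectral locus}
$Z^\varepsilon_{d,n}$. We write $Z_{d,n}$ when $\varepsilon=1$. For example,
$Z_{1,n}$ is one point, given by a Hermite polynomial.

The {\em real locus} $Z^\varepsilon_{d,n}(\R)$ consists of the pairs with real
coefficients. Up to a real affine change of $z$, it accounts for all real
non-constant polynomials $P$ for which $y''=Py$ has a solution with exactly $n$
zeros.\footnote{Such a solution is $pe^h$ by Hadamard's theorem. It is
proportional to $\overline{y(\bar z)}$. Otherwise their Wronskian is a non-zero
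constant, which forces $h(z)+\overline{h(\bar z)}$ to be constant, and then the
Wronskian is a polynomial of degree $2n+d>0$.}
It splits into the open and closed parts $\Gamma_{n,m}$, $0\le m\le[n/2]$,
on which $p$ has
$$r=n-2m$$
real zeros.

For $h'=z^2-b$ we get $P=z^4-2bz^2+2(n+1)z+\lambda$, the PT-symmetric quartic
of Bender and Boettcher \cite{BB}. Eremenko and Gabrielov
\cite[Theorem 1]{EG} proved that in this case each $\Gamma_{n,m}$ is an
embedded line, and found the behavior and the order of the ends of these
lines. We extend their theorem to all $d\ge2$. There are three cases, in which
$y$ tends to zero at one end, at both ends, or at neither end of the real line:
$$\mbox{(i) } d=2q;\qquad
\mbox{(ii) } d=2q+1,\ \varepsilon=-1;\qquad
\mbox{(iii) } d=2q-1,\ \varepsilon=1.$$

\stat{Theorem 1}{Let $d\ge2$. All $[n/2]+1$ sets $\Gamma_{n,m}$ are non-empty
and connected, with one exception: if $d=3$, $\varepsilon=1$ and $r\ge2$,
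then $\Gamma_{n,m}$ has $m+1$ components, each homeomorphic to $\R^2$.

There are homeomorphisms
\begin{equation}\label{main}
\Gamma_{n,m}\cong\begin{cases}
Z_{q,m}\times\R&\mbox{in case {\rm(i)}},\\
Z_{q,m}\times\R^2&\mbox{in case {\rm(ii)}},\\
Z_{q,m}&\mbox{in case {\rm(iii)} with $r\le1$},\\
B_{q,m}&\mbox{in case {\rm(iii)} with $r\ge2$},
\end{cases}
\end{equation}
where $B_{q,m}$ is the open subset of the complex locus $Z_{q,m}$ defined in
$(\ref{bent})$.}

The next theorem describes the spaces on the right of (\ref{main}).
Let $\Br_m$ be the braid group on $m$ strands, and let
$C_j=\binom{2j}{j}/(j+1)$ be the Catalan numbers. A map is {\em $k$-connected}
if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

\stat{Theorem 2}{Let $X=Z_{q,m}$ and $k=q-1\ge0$, or $X=B_{q,m}$ and
$k=q-2\ge0$. Then $X$ has the homotopy type of a finite complex of dimension
at most $k$, and there is a $k$-connected map $X\to K(\Br_m,1)$.
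The Euler characteristics are
\begin{align*}
\chi(Z_{q,m})&=1+\sum_{j=1}^{q-1}(-1)^jC_j\binom{m+j-1}{2j},\\
\chi(B_{q,m})&=\chi(Z_{q,m})+(-1)^qC_{q-1}\binom{m+q-1}{2q-2}.
\end{align*}}

This determines the integral homology of every $\Gamma_{n,m}$. It is that of
$\Br_m$ below degree $k$, it vanishes above degree $k$, and in degree $k$ it is
free, of the rank dictated by $\chi$. For $k\ge2$ the fundamental group is
$\Br_m$. If also $m\ge2$, the Poincar\'e polynomial is $1+x+|\chi|x^k$, because
$\Br_m$ has the rational homology of a circle \cite{Ar}.

The last theorem concerns the projection $(h,p)\mapsto h$. Call $h$
{\em generic} if the Jacobian of (\ref{bethe}) with respect to the $z_k$ is
non-zero at all complex solutions. We will see that this excludes only a proper
algebraic set. Put $N=\binom{m+q-1}{m}$ in case (i) with $r=0$, in case (ii),
and in case (iii) with $r\le1$. Put $N=0$ otherwise.

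\stat{Theorem 3}{Let $d\ge2$. The projection $\Gamma_{n,m}\to\R^{d-1}$ is
proper, and the smallest number of points of $\Gamma_{n,m}$ over a generic
real $h$ is exactly $N$. The projection is surjective if and only if $N>0$.

Let $g=\varepsilon z^d+O(z^{d-2})$ be a polynomial with distinct real zeros
$x_1,\ldots,x_d$, and let $h'(z)=T^dg(z/T)$ with $T$ large and positive.
Then all points of $Z^\varepsilon_{d,n}$ over $h$ are real. They correspond
bijectively to the decompositions $n=n_1+\ldots+n_d$, $n_j\ge0$, where $n_j$
zeros of $p$ are $Tx_j+o(1)$. Such a point belongs to $\Gamma_{n,m}$ with
$m=\sum_{g'(x_j)>0}[n_j/2]$.}

For the quartic, (\ref{main}) reads $\Gamma_{n,m}\cong\R$, and
$\lambda=b^2+2\sum z_l$. By Theorem 3, the branches as $b\to+\infty$ are
$\lambda=b^2+(4k-2n+o(1))\sqrt b$, $0\le k\le n$, the $k$-th branch lies on
$\Gamma_{n,[k/2]}$, and only $\Gamma_{n,n/2}$ projects onto the whole line.
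This recovers the theorem of \cite{EG}. Already for sextics the components
need not be cells. With $d=3$, $\varepsilon=1$ and $r\le1$, the real surface
$\Gamma_{n,m}$ is homeomorphic to the complex spectral curve $Z_{2,m}$ of the
quartic, whose genus is $[(m-1)^2/4]$ by \cite{EGp}.

The earlier descriptions of real spectral loci that we know of concern
potentials of degree $3$ and $4$ \cite{EGM,EG,EG2}; see the survey \cite{EGs}.
In arbitrary degree, Eremenko and Merenkov \cite{EM} constructed equations
having a solution with only real zeros, and Alexandersson and Gabrielov
\cite{AG} proved that the complex loci $Z_{d,n}$ are connected.
We use the Nevanlinna parametrization, as these papers do, but work with a
flat metric in place of trees. The broken line and the strip decomposition
below are instances of standard constructions for flat surfaces \cite{HKK},
and our splitting of a vertex imitates the breaking up of a zero in \cite{KZ}.
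The use of a topological degree as a lower bound for the number of real
solutions follows \cite{EGW}; see \cite{MT} for another approach to such
bounds. The second part of Theorem 3 is a routine perturbation of the
classical results of Stieltjes \cite[\S6.7]{Sz}, and we claim no novelty for
its method.

\medskip
Let $(h,p)\in Z_{q,m}$, and let $f$ be a primitive of a non-zero constant
multiple of $y^{-2}$. It is a ratio of two solutions of (\ref{ode}), so it is
a locally univalent meromorphic function with $m$ poles. It has a finite limit
in each of the $q+1$ Stokes sectors where $y$ grows, and tends to $\infty$ in
the other $q+1$ sectors.

A {\em surface of type $(q,m)$}, $q\ge1$, is a topological plane $S$ with a
local homeomorphism $f:S\to\bC$ such that $f$ is a covering over the complement
of a finite set, $f$ has $m$ poles, and $f^{-1}$ has exactly $2q+2$ logarithmic
singularities, lying in their cyclic order alternately over $\C$ and over
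$\infty$. Each singularity has {\em tracts}, which are domains in $S$ mapped as
universal coverings onto small punctured discs. The singularities over $\C$ are
the {\em vertices}. We number them clockwise, $s_0,\ldots,s_q$, regard the
numbering as part of the data, and write $c_j\in\C$ for the projection of
$s_j$. The tract over $\infty$ between $s_q$ and $s_0$ is the {\em root tract}.
A {\em connection} is a lift of an open straight segment which ends at two
vertices. It divides $S$ into two parts.

We rely on two known theorems. By Nevanlinna \cite{Nev}, a simply connected
surface spread over the sphere whose only singularities are $2q+2$ logarithmic
ones is conformally the plane, and its projection is a ratio of two solutions
of $y''=Py$ with $\deg P=2q$. The converse also holds. In our case the solution
in the denominator has $m$ zeros, so it is $pe^h$, and a unique affine
coordinate normalizes $h'$ as in (\ref{ode}) with $\varepsilon=1$ and puts
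$s_0$ at the end of the positive ray. Thus {\em $Z_{q,m}$ is the space of
surfaces of type $(q,m)$ modulo affine changes of $f$.} By Bakken \cite{Bk}
(see also \cite{Sib}), the asymptotic values modulo fractional-linear maps are
local coordinates on the space of monic centered potentials. Thus
{\em $c_0,\ldots,c_q$ are local coordinates on the space of surfaces.}

As usual, a quasiconformal deformation which preserves the numbering, has small
dilatation and changes $f$ little on compact sets produces a nearby surface.
In particular, the surface with nearby coordinates $c_j'$ is obtained by
{\em moving the vertices}: in a tract of $s_j$ over $|w-c_j|<\eta$ one replaces
$f$ by $f+(1-|f-c_j|/\eta)(c_j'-c_j)$. So a cut and paste operation which
commutes with moving the vertices is continuous. We also use the following
consequence of the uniqueness of path lifting for a local homeomorphism of
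Hausdorff spaces.

\medskip\noindent
$(*)$ {\em A family $S(x,t)$, $0\le t\le1$, is continuous if its coordinates
are continuous in $(x,t)$, $S(x,0)$ is continuous in $x$, and $S(x,t)$ is
continuous in $t$ for each $x$.}
\medskip

Let $W=W_{q,m}$ be the space of surfaces with $c_0=0$ and with a chosen branch
of $\arg f$ in the root tract. We use the coordinates $u_j=c_j-c_{j-1}$,
$1\le j\le q$. The group $\C$ acts freely by $f\mapsto e^\tau f$, adding
$\Ima\tau$ to $\arg f$. Writing $f'=e^\tau y^{-2}$, and fixing the branch by
the asymptotics $f\sim-e^\tau/(2h'y^2)$ in the root sector, we get
$W\cong Z_{q,m}\times\C$.

For $\theta\in\R$ and large negative $\sigma$, the half-plane
$\Ima(e^{-i\theta}w)<\sigma$ has a unique lift to the root tract on which
$\theta-\pi<\arg f<\theta$. Let $\sigma(\theta)$ be the largest $\sigma$ to
which this lift extends, and let $H_\theta\subset S$ be the extended lift.
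The number $\sigma(\theta)$ is finite, since $f$ is not affine.

\stat{Lemma 1}{Each $S\in W$ contains a broken line $\gamma$ from $s_0$ to
$s_q$, made of connections, with the following properties. The indices of its
vertices increase. Each edge lies on the boundary of some $H_\theta$ and has
direction $e^{i\theta}$, and these numbers $\theta$ do not decrease along
$\gamma$. The part of $S$ to the right of $\gamma$ is $\bigcup H_\theta$.
It is glued from half-strips perpendicular to the edges, sectors between them
whose openings are the jumps of $\theta$, and two sectors of infinite opening
at $s_0$ and $s_q$.

Let $\theta_j$, $1\le j\le q$, be the number $\theta$ of the edge $s_ks_l$ with
$k<j\le l$. Then $\theta_j$ and $\sigma(\theta)$ are continuous on $W$, and
\begin{equation}\label{supp}
\sigma(\theta)=\Ima\Bigl(e^{-i\theta}\sum_{\theta_j<\theta}u_j\Bigr).
\end{equation}}

{\em Proof.} Let $J(\theta)$ be the set of indices of the vertices on the
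boundary line of $H_\theta$. It is non-empty by the maximality of
$\sigma(\theta)$. As there are finitely many singular values, for small
$\eta>0$ our branch of $f^{-1}$ extends to the region
$\Ima(e^{-i\theta}w)<\sigma(\theta)+\eta(1+|w|)$, cut along the normals which
leave the half-plane at the points $c_j$, $j\in J(\theta)$. After a small move
of the vertices such a branch still exists, with the cuts starting at the
points $c_j'$. So for $(S',\theta')$ close to $(S,\theta)$,
\begin{equation}\label{min}
\sigma_{S'}(\theta')=\min_{j\in J(\theta)}\Ima(e^{-i\theta'}c'_j),
\end{equation}
and $J_{S'}(\theta')$ is the set where the minimum is attained.

Take $S'=S$. When $\theta$ slightly increases, only the last vertex in the
direction $e^{i\theta}$ stays on the boundary line, and when $\theta$ slightly
decreases, only the first one does. Hence the segments between consecutive
vertices on these lines join into a broken line $\gamma$ which turns only to
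the left. From each point of $\gamma$ on $\partial H_\theta$ draw the normal
ray into $H_\theta$.

These rays are disjoint. Indeed, if $H_\theta$ meets $H_{\theta'}$, the two
branches of $f^{-1}$ agree on the whole intersection of the two half-planes,
and comparison of $\arg f$ near infinity gives $|\theta-\theta'|<\pi$. In such
a range of directions the rays project to the outer normals of a convex arc,
and these do not meet.

The rays from the vertices are therefore disjoint arcs leading to the root
tract. Their order along $\gamma$ is their order in that tract, from the side
of $s_0$ to the side of $s_q$. So the indices increase along $\gamma$, and
$\gamma$ is finite. For large negative $\theta$ the rays start at one vertex
and fill an infinite sector. This sector is one of the two parts into which its
boundary ray divides $S$, and it contains no tract of another vertex. So its
vertex is $s_0$. In the same way $\gamma$ ends at $s_q$. The rays sweep out the
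half-strips and sectors of the statement. Their union equals
$\bigcup H_\theta$ and is bounded in $S$ only by the edges, so it is the whole
part to the right of $\gamma$.

Formula (\ref{supp}) follows, and (\ref{min}) shows that $\sigma(\theta)$ is
continuous. Since $J_{S'}(\theta)\subset J(\theta)$ for $S'$ near $S$, the
conditions $\max J(\theta)<j$ and $\min J(\theta)\ge j$ are open. They mean
$\theta<\theta_j$ and $\theta>\theta_j$, so $\theta_j$ is continuous.
\hfill$\Box$

\medskip
We call $\bigcup H_\theta$ the {\em outer region}, and the part of $S$ to the
left of an edge a {\em block}. All poles lie in the blocks. The differences of
the $\theta_j$ are functions on $Z_{q,m}$, and we put
\begin{equation}\label{bent}
B^j_{q,m}=\{\theta_j<\theta_{j+1}\},\qquad
B_{q,m}=\bigcup_{j=1}^{q-1}B^j_{q,m}=\{\theta_1<\theta_q\}.
\end{equation}
Thus $B_{q,m}$ is the set where $\gamma$ is not straight. For $q\ge2$, let
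$E_{q,m}$ be the part of $B^1_{q,m}$ where the first block has no poles.
Omission of $m$, as in $Z_q$, means the disjoint union over all $m\ge0$.
We set $E_1=Z_{1,0}$.

The blocks can be rotated and stretched independently. Let $a_j>0$ and
$\theta_1'\le\ldots\le\theta_q'$ be such that $\theta'_j=\theta'_{j+1}$ exactly
when $\theta_j=\theta_{j+1}$, and $a_j=a_{j+1}$ for these $j$. Apply a
similarity with multiplier $a_je^{i(\theta'_j-\theta_j)}$ to the corresponding
edge and its block, place the edges end to end, and attach the outer region
described in Lemma 1. The result is a point of $W$ with angles $\theta_j'$ and
coordinates $a_je^{i(\theta_j'-\theta_j)}u_j$. We call this operation
{\em bending}. Unless specified otherwise, $a_j=1$ and $\theta'_j=\theta_j$.

\stat{Lemma 2}{{\rm(a)} The result of bending depends continuously on
$(S,a,\theta')$.

{\rm(b)} $B^j_q\cong Z_j\times Z_{q-j}\times\R^2$, and the numbers of poles of
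the factors add up. Under this homeomorphism, $B_q^l$ corresponds to $B_j^l$ in
the first factor if $l<j$, and to $B_{q-j}^{l-j}$ in the second factor if
$l>j$, while $E_q$ corresponds to $E_j$ in the first factor. In particular,
$E_{q,m}\cong Z_{q-1,m}\times\R^2$.}

{\em Proof.} (a) For fixed $S$, a small change of $(a,\theta')$ is realized by
a map which is conformal on the blocks, half-strips and infinite sectors, and
has small dilatation on the finite sectors. Now apply $(*)$ to the bendings
with parameters $a_j^t$ and $(1-t)\theta_j+t\theta_j'$.

(b) Cut $S$ along a ray in the sector at $s_j$, and attach an infinite sector
to each of the two parts. This is a bijection onto the set of pairs
$(S',S'')\in W_j\times W_{q-j}$ with $\theta_j(S')<\theta_1(S'')$. It commutes
with moving the vertices and preserves the blocks and the angles. After
division by the action of $\C$, what remains besides a point of
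$Z_j\times Z_{q-j}$ is the difference of the two parameters $\tau$. It ranges
over a half-plane which depends continuously on that point. \hfill$\Box$

\step{Proof of Theorem 1.} We first establish (\ref{main}). In case (i) we may
assume that $\varepsilon=-1$, replacing $z$ by $-z$ if necessary. Put
$$F(\theta)=\sum_{\theta_j<\theta}\Ima u_j .$$
An edge of length $\ell$ and direction $\phi<\theta$ contributes $\ell\sin\phi$
to this sum. By (\ref{supp}), $F(k\pi)=(-1)^k\sigma(k\pi)$ is continuous on $W$
for each integer $k$. The group $\R_+$ acts by multiplying $f$ by constants.

\stat{Lemma 3}{$\Gamma_{n,m}$ is homeomorphic to the quotient by $\R_+$ of the
following set, where $S\in W_{q,m}$.

In case {\rm(i)}: all $S$ with $\theta_1>0$ and $F(2\pi k)>0$, $1\le k\le r$.

In case {\rm(ii)}: all pairs $(S,t)$, $t\in\R$, with $t+F(2\pi k)>0$,
$0\le k\le r$. Here $\R_+$ also multiplies $t$.

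In case {\rm(iii)} with $r\ge1$: all $S$ with $\theta_1>0$, $\theta_q<2\pi r$,
$F(2\pi r)=0$ and $F(2\pi k)>0$, $1\le k<r$.

In case {\rm(iii)} with $r=0$: all $S$ for which $\gamma$ is one edge and
$\theta_1=0$.}

{\em Proof.} For a point of $\Gamma_{n,m}$ choose $f$ real, with $f'>0$ on the
real line. It is unique up to a positive factor and a real additive constant.
Let $S^+$ be the closed upper half-plane without the $r$ real poles. In all
three cases $S^+$ meets the tracts of exactly $q+1$ vertices, which we number
from left to right. The vertex $s_0$ is at the end of the negative ray in cases
(i) and (iii), and $s_q$ is at the end of the positive ray in case (iii).
Normalize $\operatorname{Re}c_0=0$. In case (ii) write $c_0=it$; the point of
$W$ will be obtained after subtracting $it$ from $f$.

The boundary of $S^+$ consists of $r+1$ intervals, on which $f$ increases.
If the image of an interval is $\R$, attach a lower half-plane along it.
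If the image is a ray, attach an infinite sector along it. If it is a segment,
which happens only in case (iii) with $r=0$, attach the outer region of one
edge. We obtain a plane $S$ with $m$ poles and $q+1$ vertices. The
half-neighborhoods of the real poles, the halves of the real tracts over
$\infty$, and the neighborhoods of $\infty$ in the attached pieces join in a
row to form one tract. This is the root tract, and $S$ has type $(q,m)$.

In the root tract, $\arg f$ increases by $\pi$ across each attached half-plane
and by $\pi$ around each real pole. So for a unique branch of $\arg f$ the
$k$-th attached piece, $0\le k\le r$, contains the part of $H_{2\pi k}$ below
the real line. Its boundary has no vertices, except for the real vertices just
mentioned. For a half-plane this means $\Ima c_0+F(2\pi k)>0$. For a sector at
$s_0$ it means that $\theta_1>0$, and the sector is
$\bigcup_{\theta\le0}H_\theta$. For a sector at $s_q$ it means that
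$\theta_q<2\pi r$ and $c_q$ is real, and the sector is
$\bigcup_{\theta\ge2\pi r}H_\theta$. These are the listed conditions.

Conversely, under these conditions the pieces are present in $S$, and by
Lemma 1 their closures are disjoint. Remove them, restore a pole between each
two consecutive boundary arcs, and glue the result to its mirror image.
This gives a symmetric surface of type $(d,n)$. Uniformizing it so that $S^+$
goes to the upper half-plane, we get a unique point of $\Gamma_{n,m}$.

The two constructions are mutually inverse. By the local uniqueness in
Bakken's theorem, the real functions near $f$ are obtained by moving the
vertices symmetrically. Both constructions commute with such moves, so they
are continuous. \hfill$\Box$

\medskip
To simplify the sets in Lemma 3 we use flows. Call an open set $O\subset M$
{\em absorbing} for a continuous flow $\Phi_t$ on $M$ if $O$ meets every orbit
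and $\Phi_t(\overline O)\subset O$ for all $t>0$.

\stat{Lemma 4}{An absorbing set $O$ is homeomorphic to $M$. For every invariant
set $M'\subset M$, the inclusion $O\cap M'\to M'$ is a homotopy equivalence.}

{\em Proof.} The function $\nu(x)=\inf\{t:\Phi_t(x)\in O\}\in[-\infty,\infty)$
is continuous, because $\{\nu<t\}=\Phi_{-t}(O)$ and
$\{\nu\le t\}=\Phi_{-t}(\overline O)$. Let $\psi:\R\to(-\infty,0)$ be a
homeomorphism which is the identity on $(-\infty,-1]$. Moving each point for
the time $\nu-\psi(\nu)$, taken to be $0$ when $\nu=-\infty$, is a
homeomorphism $M\to O$. It is homotopic to the identity along the orbits.
\hfill$\Box$

\step{Case {\rm(ii)}.} The condition is $t>t_0(S)=\max_k(-F(2\pi k))$.
Using $\R_+$ to make $t-t_0(S)=1$, we get
$\Gamma_{n,m}\cong W\cong Z_{q,m}\times\R^2$.

\step{Case {\rm(i)}.} We have $W/\R_+\cong Z_{q,m}\times\R$, with $\theta_1$ as
the second coordinate. This settles the case $r=0$. For $r\ge1$, the inequality
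$F(2\pi)>0$ forces $\theta_1<\pi$. So $\Gamma_{n,m}$ is an open subset $O$ of
$$M=\{0<\theta_1<\pi\}/\R_+\cong Z_{q,m}\times\R.$$
We show that $O$ is absorbing for the bending flow $a_j=e^{-t\theta_j}$.
For large $t$ the edges of direction $\theta_1$ dominate all sums $F(2\pi k)$,
so every orbit meets $O$. At a point of $\overline O$ we have $F(2\pi k)\ge0$
for $0\le k\le r$. The function $F$ does not decrease on the first half of each
interval $[2\pi k,2\pi k+2\pi]$ and does not increase on the second half.
So $F\ge0$ on $[0,2\pi r]$, and $F>0$ on $(\theta_1,\pi]$. After time $t>0$
the value $F(2\pi k)$, $1\le k\le r$, becomes
$$\int_0^{2\pi k}e^{-t\theta}\,dF(\theta)=e^{-2\pi kt}F(2\pi k)
+t\int_0^{2\pi k}e^{-t\theta}F(\theta)\,d\theta>0 .$$
By Lemma 4, $O\cong M$.

\step{Case {\rm(iii)} with $r\le1$.} Write $Z=Z_{q,m}$ and $B=B_{q,m}$.
Let $I=[0,1]$, and let $\alpha$ be the broken line with vertices $0$,
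$(1-i)/2$, $1$. Let $Z(I)\subset Z$ be the set of surfaces which can be
normalized by $c_0=0$, $c_q=1$, and on which $I$ has a lift from $s_0$ to $s_q$
with no poles on its right. The lift is required to lie in $S$, except for its
ends. Define $Z(\alpha)$ in the same way.

\stat{Lemma 5}{The sets $Z(I)$ and $Z(\alpha)$ are open. The first is the set
where $\gamma$ is one edge. The second is the set where all $|\theta_j|<\pi/4$,
for the above normalization and a suitable branch of $\arg f$. The inclusions
$Z(I)\to Z$, $Z(\alpha)\to Z$ and $Z(\alpha)\cap B\to B$ are homotopy
equivalences. In case {\rm(iii)} with $r\le1$ we have $\Gamma_{n,m}\cong Z$.}

{\em Proof.} If all $|\theta_j|<\pi/4$, then $\alpha$ lifts to the outer
region. Conversely, let $S\in Z(\alpha)$. The component of
$f^{-1}(\bC\setminus\alpha)$ to the right of the lift contains no poles and no
tracts of vertices. So it is the universal covering of $\C\setminus\alpha$, and
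it contains the root tract. The half-planes adjacent to the two links of
$\alpha$ lift to it, which gives $J(-\pi/4)=\{0\}$ and $J(\pi/4)=\{q\}$.
Hence all $|\theta_j|<\pi/4$. The same argument describes $Z(I)$.

Thus $Z(\alpha)$ is open. Consider the homeomorphisms
$$\varphi_t(w)=w-it\operatorname{dist}(\operatorname{Re}w,\R\setminus I),
\qquad 0\le t\le1.$$
By $(*)$, the maps $f\mapsto\varphi_t\circ f$ form an isotopy of the open set
$\{c_0\ne c_q\}\subset Z$. It carries $Z(I)$ to $Z(\alpha)$.

Let $M$ be the quotient in Lemma 3 for case (iii) with $r=1$. It is given by
$0<\theta_j<2\pi$ and $\sum\Ima u_j=0$, so $\theta_1\le\pi\le\theta_q$ on $M$.
Let $g_t$ be the flow of $\dot\theta=\sin\theta$ on $(0,2\pi)$. Since
$\sin g_t(\theta)=g_t'(\theta)\sin\theta$, bending with
$$\theta_j'=g_t(\theta_j),\qquad a_j=1/g_t'(\theta_j)$$
preserves the imaginary part of every edge. It is a flow on $M$ which moves all
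angles towards $\pi$. So the sets
$$O_1=\{\max|\theta_j-\pi|<\pi/4\}\ \subset\
O_2=\{\theta_q-\theta_1<\pi/2\}$$
are absorbing. On $O_2$ we have $c_q<0$. This condition and
$\theta_1\le\pi\le\theta_q$ determine a point of $O_2$ continuously from its
image in $Z$. Hence the projection to $Z$ maps $O_1$ and $O_2$ homeomorphically
onto $Z(\alpha)$ and $\{\theta_q-\theta_1<\pi/2\}\subset Z$. The last set is
absorbing for the flow $\theta_j'=\theta_1+e^{-t}(\theta_j-\theta_1)$ on $Z$.
Both flows preserve the condition $\theta_1<\theta_q$. Now Lemma 4 gives the
homotopy equivalences, and also $Z(I)\cong Z(\alpha)\cong M\cong Z$. By
Lemma 3, $\Gamma_{n,m}$ is $Z(I)$ for $r=0$ and $M$ for $r=1$. \hfill$\Box$

\step{Case {\rm(iii)} with $r\ge2$.} The conditions $F(2\pi)>0$ and
$F(2\pi r-2\pi)>F(2\pi r)$ show that the set in Lemma 3 lies in
$$M=\{S\in W:\ 0<\theta_1<\pi,\quad 2\pi r-\pi<\theta_q<2\pi r\}.$$
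On $M$ the functions $A=F(\pi)$ and $A'=F(2\pi r-\pi)-F(2\pi r)$ are positive.
Let $\R^2$ act on $M$ by bending with
$$\log a_j=t\max(\pi-\theta_j,0)+t'\max(\theta_j-2\pi r+\pi,0).$$
On an orbit, $A$ depends only on $t$, $A'$ depends only on $t'$, and each
increases strictly from $0$ to $\infty$. The quantities
$\mu=F(2\pi r-\pi)-A$ and $\mu_k=F(2\pi k)-A$, $1\le k<r$, are constant on the
orbit. The conditions of Lemma 3 become
$$A'=A+\mu,\qquad A>A_0=\max(0,-\mu,-\mu_1,\ldots,-\mu_{r-1}).$$
Send such a point to the point of its orbit where both functions take the value
$A-A_0$. This commutes with $\R_+$, so
$\Gamma_{n,m}\cong Q=\{A=A'\}/\R_+$.

Put $\beta_j=(\theta_j-\theta_1)/(\theta_q-\theta_1)$ and
$L=\{\theta_1=0,\ \theta_q=1\}/\R_+$. Bending with $\theta_j'=\beta_j$ gives
$$M/\R_+\cong L\times(0,\pi)\times(2\pi r-\pi,2\pi r),\qquad
B_{q,m}\cong L\times(0,\infty).$$
The flow $a_j=e^{t\beta_j}$ acts on the factor $L$ only. Along its orbits
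$A'/A$ increases strictly from $0$ to $\infty$, since every edge contributing
to $A'$ has a larger $\beta_j$ than every edge contributing to $A$. So $Q$ is a
global cross-section, homeomorphic to the orbit space. Fixing $\theta_1$ and
$\theta_q$, we get a global cross-section $Q_0$ in $L$, so
$L\cong Q_0\times\R$. Therefore
$$Q\cong Q_0\times\R^2\cong L\times\R\cong B_{q,m}.$$

We have proved (\ref{main}). The space $Z_{1,m}$ is a point, and by Lemma 2(b)
the space $B_{2,m}$ is a disjoint union of $m+1$ planes. All other spaces
$Z_{q,m}$ and $B_{q,m}$ in (\ref{main}) have $k\ge1$ in Theorem 2. So the first
statement of Theorem 1 will follow from Theorem 2, whose proof does not use it.

\step{Proof of Theorem 2.} The argument is an induction on $q$ and $m$, based
on the following decomposition.

\stat{Lemma 6}{For $q\ge2$, $Z_{q,m}(I)$ is the union of two open sets $U$ and
$V$ with the following properties.

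{\rm(a)} $V$ is empty if $m=0$. For $m\ge1$ the pair $(V,U\cap V)$ is
homeomorphic to $(Z_{q,m-1}(\alpha),\,Z_{q,m-1}(\alpha)\cap B_{q,m-1})$.

{\rm(b)} There is a homotopy equivalence $Z_{q-1,m}\to U$ which, after a cyclic
renumbering of the vertices, becomes a homotopy equivalence
$Z_{q-1,m}\to E_{q,m}$.}

{\em Proof.} Let $\rho$ be the only edge of $\gamma$, and let $\Delta$ be the
component of $f^{-1}(\bC\setminus I)$ adjacent to $\rho$ on the left. If
$\Delta$ contains no tracts, then $f$ maps it homeomorphically onto
$\bC\setminus I$. Otherwise $f$ is not injective on $\Delta$. Let $U$ be the
set where the second possibility holds. It is open, because a compact path from
$\rho$ through two points of $\Delta$ with the same image survives small moves
of the vertices.

(a) Cut a surface of $Z_{q,m-1}(\alpha)$ along the lift of $\alpha$, and insert
a sphere slit along $\alpha$. The copy of $I$ in this sphere has no poles on
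its right, so we get a point of $Z_{q,m}(I)$. The inserted sphere is the
component of $f^{-1}(\bC\setminus\alpha)$ which contains $\rho$. So this
operation is injective. It commutes with moving the vertices, and hence is a
homeomorphism onto an open set, which we call $V$.

Let $\Sigma$ be the open triangle between $\alpha$ and $I$. If the original
line $\gamma$ is straight, then $\Delta$ is glued from the exterior of $\Sigma$
in the inserted sphere and a copy of $\Sigma$ in the original surface, and $f$
is injective on it. If $\gamma$ is not straight, it has a vertex over $\Sigma$,
and $\Delta$ contains a tract of this vertex. This identifies $U\cap V$.
Finally, if $S\notin U$, the exterior of $\Sigma$ in $\Delta$ and the copy of
$\Sigma$ to the right of $\rho$ form a sphere slit along $\alpha$. It can be
removed, so $S\in V$.

(b) We will contract $\rho$ to a point. Let $\hat U\cong U\times(0,\infty)$
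consist of the same surfaces normalized by $c_0=0$, $c_q=\ell>0$. Orient
horizontal connections from left to right, and call a directed path made of
them a {\em chain}. Then $U$ is characterized by the property that $\rho$ is
the only chain from $s_0$ to $s_q$. Indeed, if $\Delta$ is a slit sphere, the
other bank of the slit is a second chain. Conversely, a second chain and $\rho$
bound a polygon which contains $\Delta$ and has all its vertices over $I$,
so $\Delta$ contains no tracts.

\step{Horizontal shifts.} Remove the poles from a surface, and cut it along all
horizontal connections and all horizontal rays issuing from the vertices. The
remaining horizontal lines lift without obstruction, so the pieces are strips
and half-planes. Each boundary line of a piece is divided by finitely many
vertices into connections and two rays. We may add real numbers to the $c_j$,
provided that all horizontal connections keep positive lengths, and glue the
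pieces by the old pattern. This gives a surface of the same type with the same
chains. A small shift is a move of the vertices, so the result depends
continuously on the shift.

\step{A boundary for $\hat U$.} Let $S'\in W_{q-1,m}$, and let $\delta(S')$ be
the distance from $s_0$ to the nearest other vertex in the metric $|df|$. This
is a positive continuous function. Continue $\arg f$ through the infinite
sector to the tract of $s_0$. The horizontal cuts at $s_0$ have
$\arg f=k\pi$, with $k$ running over the integers. For $0<\ell<\delta(S')$,
shift the origin of the cuts with $k\le0$ from $0$ to $\ell$. A free segment
$\rho=(0,\ell)$ appears on the piece between the cuts $k=0$ and $k=1$, and we
attach to it the outer region of one edge. The vertex $s_0$ is thus split into
$s_0$ and $s_q$.

The resulting surface, denoted $(S',\ell)$, belongs to $\hat U$, since $S'$ has
no closed chains. Splitting commutes with moving the other vertices, a change
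of $\ell$ is a move of $s_q$, and $S'$ is recovered by shifting $s_q$ back. So
splitting is an open embedding of $\{0<\ell<\delta(S')\}$ into $\hat U$. Use it
to attach the collar $\{0\le\ell<\delta(S')\}$ to $\hat U$. We obtain a
manifold $U^*$ with interior $\hat U$, boundary $W_{q-1,m}$ and local
coordinates $c_1,\ldots,c_{q-1},\ell$. It is Hausdorff, because the continuous
function $\ell$ separates the boundary from the interior. The inclusion of the
interior is a homotopy equivalence.

\step{Retraction to the boundary.} Call a real vector $v=(v_0,\ldots,v_q)$ with
$v_0=0$, $v_q=1$ {\em admissible} for $S\in\hat U$ if all horizontal
connections except $\rho$ keep positive lengths under the shift
$c_j\mapsto c_j-\ell v_j$. This is a convex condition. The vector
$(0,\ldots,0,1)$ is admissible throughout the collar. We show that every
$S\in\hat U$ also has a neighborhood with a common admissible vector.

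Let $K$ consist of $s_0$ and all vertices reached from $s_0$ by chains which do
not use $\rho$. Then $s_q\notin K$. Put $v_j=0$ for $s_j\in K$ and $v_j=1$
otherwise. The shift shortens only the connections which start in $K$ and end
outside $K$. So it suffices to show that $\rho$ is the only such connection on
every nearby surface. Obtain this surface by moving the vertices inside tracts
of radius $\eta$, where $\eta$ is much smaller than all non-zero numbers
$|c_j-c_k|$ and $|\Ima(c_j-c_k)|$. Consider a horizontal connection on it which
starts in $K$. Its part between two successive tracts is a horizontal segment
in $S$, so the two vertices have the same imaginary part, namely zero. There
are no singular values strictly between the level of this segment and the real
line. Hence the segment can be pushed vertically to a chain in $S$ joining
these two vertices. In this way the whole connection gives a chain in $S$ with
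the same ends. If the chain avoids $\rho$, it ends in $K$. All vertices of $K$
other than $s_0$ lie over positive numbers, so $\rho$ can only be the first
link of the chain. In that case the connection leaves $s_0$ along $\rho$, and
so it is $\rho$.

A partition of unity now gives a continuous function $v$ on $U^*$ which is
admissible at every point of $\hat U$. For $0\le t<1$ let $\Phi_t(S)$ be the
result of the shift $c_j\mapsto c_j-t\ell v_j(S)$. For $t=1$, discard the outer
region and make the same shift. Only $\rho$ collapses, the vertices $s_0$ and
$s_q$ merge, and we get $\Phi_1(S)\in W_{q-1,m}$. Here the branch is chosen so
that $0<\arg f<\pi$ on the piece which was above $\rho$. On the boundary let
$\Phi_t$ be the identity.

For fixed $S$ and $t$ close to $1$, we can collapse $\rho$ in $\Phi_t(S)$ by
shifting $s_q$ alone, since the total shift is close to $-\ell v$. The
resulting surfaces $S_t'$ tend to $\Phi_1(S)$, and
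$\Phi_t(S)=(S'_t,(1-t)\ell)$. So the path $\Phi_t(S)$ is continuous on $[0,1]$.
By $(*)$, applied in $U^*$, $\Phi$ is a deformation retraction onto
$W_{q-1,m}\cong Z_{q-1,m}\times\C$.

Represent each point of $Z_{q-1,m}$ by the surface $S'$ with
$\operatorname{Re}\tau=0$ and $\theta_1=2\pi$. We have shown that
$S'\mapsto(S',\delta(S')/2)$ induces a homotopy equivalence $Z_{q-1,m}\to U$.
Renumber the vertices of the split surface so that $s_q$ becomes $s_0$. Its
root tract is then that of $S'$. Its broken line consists of $\rho$, traversed
in the direction $\pi$, followed by the broken line of $S'$, which starts in
the direction $2\pi$. The first block is the attached region, which has no
poles. So our map becomes a section of the projection
$E_{q,m}\cong Z_{q-1,m}\times\R^2\to Z_{q-1,m}$. \hfill$\Box$

\medskip
We return to Theorem 2. Three standard facts about open subsets of manifolds
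are needed; they follow from CW approximation and \cite[\S4.G]{Ha}.
First, if $(V,U\cap V)$ is $k$-connected, so is $(U\cup V,U)$. Second, the
product $(X\times Y,\,X'\times Y\cup X\times Y')$ of a $k$-connected pair
$(X,X')$ and an $l$-connected pair $(Y,Y')$ is $(k+l+1)$-connected. Here every
pair counts as $(-1)$-connected. Third, if all $k$-fold intersections in a
finite open cover have the homotopy type of finite complexes of dimension at
most $l-k+1$, for all $k\ge1$, then the union has that of a finite complex of
dimension at most $l$.

The statement on finiteness and dimension is clear for $q=1$. If it holds for
all smaller $q$, then by Lemma 2(b) a $k$-fold intersection of the sets
$B^j_{q,m}$ has the type of a finite complex of dimension at most $q-k-1$.
This gives the bound $q-2$ for $B_{q,m}$. Lemmas 5 and 6 then give the bound
$q-1$ for $Z_{q,m}$, by induction on $m$.

Next we prove that
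\begin{equation}\label{conn}
\mbox{the pairs $(Z_q,E_q)$ and $(Z_q,B_q)$ are $(q-2)$-connected.}
\end{equation}
For $q=1$ there is nothing to prove. Let $q\ge2$, and assume (\ref{conn}) for
smaller values. Put $G_j=B_q^j\cup\ldots\cup B_q^{q-1}$ and $G_q=\emptyset$.
By Lemma 2(b),
$$\bigl(B_q^j,\ B_q^j\cap(E_q\cup G_{j+1})\bigr)\cong
(Z_j,E_j)\times(Z_{q-j},B_{q-j})\times\R^2,$$
and this pair is $(q-3)$-connected. Adding the sets $B_q^{q-1},\ldots,B_q^1$ to
$E_q$ one at a time, we see that $(B_q,E_q)$ is $(q-3)$-connected.

Now use induction on $m$. The pair $(V,U\cap V)$ of Lemma 6 is either empty or
equivalent to $(Z_{q,m-1},B_{q,m-1})$, so it is $(q-2)$-connected. Hence so is
$(Z_{q,m}(I),U)$, and by Lemmas 5 and 6(b) so is $(Z_{q,m},E_{q,m})$. The exact
sequence of the triple $(Z_{q,m},B_{q,m},E_{q,m})$ shows that
$(Z_{q,m},B_{q,m})$ is $(q-2)$-connected too. This proves (\ref{conn}).

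Thus $B_{q,m}\to Z_{q,m}$ is $(q-2)$-connected, and the map
$Z_{q,m}\simeq E_{q+1,m}\to Z_{q+1,m}$ is $(q-1)$-connected. For $q>m$,
equations (\ref{bethe}) with $m$ given distinct points $z_k$ are independent
linear conditions on $b_0,\ldots,b_{q-2}$. So $Z_{q,m}$ is then an affine
bundle over the space of $m$-point subsets of $\C$, which is a $K(\Br_m,1)$
\cite{FN}. Composition of these maps gives the required $k$-connected maps.

It remains to find the Euler characteristics. Put
$\omega_{q,m}=\chi(Z_{q,m})-\chi(B_{q,m})$ and
$$\zeta=\sum_{q\ge1,\,m\ge0}\chi(Z_{q,m})x^qt^m,\qquad
\omega=\sum_{q\ge1,\,m\ge0}\omega_{q,m}x^qt^m .$$
Since $(B^j_q,B^j_q\cap G_{j+1})\cong Z_j\times(Z_{q-j},B_{q-j})\times\R^2$,
summation over $j$ gives $\zeta-\omega=\zeta\omega$. By Lemma 6,
\begin{equation}\label{rec}
\chi(Z_{q,m})=\chi(Z_{q-1,m})+\omega_{q,m-1},\qquad q\ge2,
\end{equation}
where $\omega_{q,-1}=0$. Together with $\chi(Z_{1,m})=\omega_{1,m}=1$, this
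says that $\zeta=x+x\zeta+t\omega$. Eliminating $\zeta$, we get
$(1-t)\omega+t\omega^2=x$. Hence
$$\omega=\sum_{j\ge0}\frac{(-1)^jC_j\,x^{j+1}t^j}{(1-t)^{2j+1}},\qquad
\omega_{j+1,m}=(-1)^jC_j\binom{m+j}{2j}.$$
With (\ref{rec}), this gives both formulas. Theorems 1 and 2 are proved.
\hfill$\Box$

\step{Proof of Theorem 3.} Divide the zeros of $p$ into clusters by linking any
two zeros at distance less than $1$. A cluster has diameter less than $n$. When
we add the equations (\ref{bethe}) over a cluster, the terms coming from pairs
inside it cancel, so
\begin{equation}\label{cluster}
\Bigl|\sum_{z_k\in\,\mathrm{cluster}}h'(z_k)\Bigr|\le n^2 .
\end{equation}
Therefore the zeros stay bounded when the coefficients of $h$ do. Divisibility
of $p''+2h'p'$ by $p$ is a closed condition. So the projections of
$Z^\varepsilon_{d,n}$ and of $\Gamma_{n,m}$ are proper, and the non-generic $h$
form an algebraic set.

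Let $g=\varepsilon z^d+O(z^{d-2})$ be a real polynomial with simple zeros
$x_j$, not necessarily real. Put $h'(z)=T^dg(z/T)$ and let $T\to+\infty$. By
(\ref{cluster}), $g(z_k/T)\to0$. So the zeros fall into $d$ groups, with
$z_k/T\to x_j$ for the $n_j$ zeros of the $j$-th group. In this group put
$$z_k=Tx_j+\kappa_j\xi_k,\qquad \kappa_j^{-2}=-T^{d-1}g'(x_j).$$
Equations (\ref{bethe}) become
\begin{equation}\label{herm}
\sum_{l\ne k}\frac1{\xi_k-\xi_l}=(1+o(1))\,\xi_k+o(1),
\end{equation}
with the sum taken over the group. Summation over clusters of the $\xi_k$ shows
that they are bounded. They also stay apart. Indeed, if exactly $s\ge2$ of them
tend to $a$ along a subsequence, multiply their equations by $\xi_k-a$ and add.
The left side tends to $s(s-1)/2$ and the right side tends to $0$.

The limit of (\ref{herm}) says that the polynomial with zeros $\xi_k$ satisfies
Hermite's equation. So its only solution is the set of zeros of the Hermite
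polynomial of degree $n_j$. These zeros are real, and the Jacobian matrix of
$\xi_k-\sum_l(\xi_k-\xi_l)^{-1}$ at them has the positive definite quadratic
form
$$\sum_k v_k^2+\sum_{k<l}\frac{(v_k-v_l)^2}{(\xi_k-\xi_l)^2}.$$
By the implicit function theorem, for large $T$ there is exactly one $p$ for
each $(n_1,\ldots,n_d)$. The Jacobian of (\ref{bethe}) at its zeros is
asymptotic to a positive multiple of
\begin{equation}\label{sign}
\prod_j\bigl(T^{d-1}g'(x_j)\bigr)^{n_j}.
\end{equation}
In particular, $h$ is generic.

By uniqueness, $p$ is real exactly when conjugate points $x_j$ carry equal
numbers $n_j$. Suppose this holds, and let $x_j$ be real. If $g'(x_j)<0$, then
$\kappa_j$ is real, and by symmetry all zeros of the group are real. If
$g'(x_j)>0$, then $\kappa_j$ is imaginary, and the group has exactly
$2[n_j/2]$ non-real zeros. This proves the second part of the theorem.

For the first part, regard the left sides of (\ref{bethe}) as a map to
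$\R^r\times\C^m$, defined on the open subset of $\R^r\times\C^m$ formed by $r$
increasing real points and $m$ distinct points of the upper half-plane. Each
point of $\Gamma_{n,m}$ over $h$ gives $m!$ zeros of this map. The map is the
restriction of the complex one to a real form of $\C^n$, so it has the same
Jacobian determinant. By properness, its Brouwer degree at $0$ does not depend
on the real polynomial $h$.

We compute this degree for $g=\varepsilon(z^d+1)$ and large $T$. In case (i),
$g$ has $q$ pairs of conjugate zeros and no real zeros. So $r=0$, and $m$ is
distributed among the $q$ pairs. In case (ii) there are $q$ pairs and one real
zero with $g'<0$, which must carry the number $r$. Again $m$ is distributed
among the $q$ pairs. In case (iii) there are $q-1$ pairs and one real zero with
$g'>0$. So $r\le1$, the real zero carries $r+2m_0$ for some $m_0\ge0$, and
$m-m_0$ is distributed among the $q-1$ pairs.

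In all cases $\Gamma_{n,m}$ has exactly $N$ points over this $h$. The sign of
(\ref{sign}) is the same at all of them: it is $1$ for even $d$ and
$\varepsilon^n$ for odd $d$. So the degree is $\pm m!\,N$. Every generic fibre
therefore has at least $N$ points, and the fibre just considered has exactly
$N$. If $N>0$, the image of the projection is closed and dense, so it is the
whole space. \hfill$\Box$

\end{document}
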